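\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{(\thetheorem)}\ }

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
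\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\grad}[1]{\sqrt[G]{#1}}

\title{$G$-primary decomposition via Fitting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{\textit{Key Words and Phrases}. $G$-primary decomposition,
associated prime, Fitting ideal.
2020 \textit{Mathematics Subject Classification}. Primary 14L30.}}

\begin{abstract}
Let a flat group scheme $G$ act on a noetherian scheme $X$. Hashimoto and
Miyazaki established existence and uniqueness for minimal $G$-primary
decompositions. For $G$ of finite type, they showed that decomposing each
$G$-primary component further yields a minimal primary decomposition in the
ordinary sense. We give a short proof of these results. It uses nothing
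about the fibers of $G$, and it removes the finite type hypothesis.
\end{abstract}

\section{Introduction}

To fix ideas, consider a noetherian ring $A$ with an action of a flat group
scheme $G$, and a finite $(G,A)$-module $M$. The reader may think of a ring
and a module graded by an abelian group. For a prime ideal $\fp$, write
$\fp^*$ for the largest $G$-stable ideal inside $\fp$. Ideals of this form
are called $G$-prime. They need not be prime, as gradings by a finite group
already show, so an equivariant theory of primary decomposition has to be
built on a wider notion of primary submodule.

For graded rings such theories are found in Kamoi \cite{Kamoi}, Refai and
Al-Zoubi \cite{RA}, and Perling and Kumar \cite{PK}. Perling and Trautmann
\cite{PT} treat linear algebraic groups over an algebraically closed field.
The general theory is due to Hashimoto and Miyazaki \cite{HM}. They prove
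that every $G$-submodule $N\subset M$ has a minimal $G$-primary
decomposition $N=M_1\cap\dots\cap M_s$, and that the corresponding $G$-prime
ideals $P_1,\dots,P_s$ are unique \cite[5.11, 5.15]{HM}. Their main
comparison theorem \cite[6.10]{HM} says that, for $G$ of finite type, minimal
primary decompositions of the $M_l$ together form a minimal primary
decomposition of $N$.

Their proof of uniqueness is a calculus of colon modules. For the comparison
theorem they first show that a $G$-primary module has no embedded prime.
This requires the $G$-stability of the $(S_1)$-locus, which they obtain from
the Cohen--Macaulay property of finite type group schemes over a field and
the behavior of $(S_1)$ under flat maps. We know of no other proof in this
generality.

The purpose of this note is to show that embedded primes need not be
considered at all. We prove directly that
\[
\Ass F=\Ass(A/P)\qquad\text{for every $P$-$G$-primary module $F$}
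\]
(Proposition~\ref{ass.prop}). Uniqueness and the comparison theorem then
follow together in a few lines (Theorem~\ref{main.thm}). The equality comes
from a minimal presentation of a $(G,A)$-module at $\fp$. The entries of its
matrix generate the localization of a Fitting ideal. That ideal is
$G$-stable and lies in $\fp$, so the matrix vanishes modulo $\fp^*$. Since
only flatness is used, $G$ need not be of finite type.

This way of obtaining freeness is not new. For algebras over a field it is
Skryabin's \cite[Corollary~1.3]{Sk}, and a version for schemes is
\cite[6.18]{HM}, where it appears after the comparison theorem. Our
contribution is to derive the decomposition theory from it, by way of the
criterion in Lemma~\ref{criterion.lem}. For existence we keep the
construction $\fn\mapsto\fn^*$ of \cite{HM}. Every equivariant statement
that we need is proved below.

Section~2 fixes notation and lists the standard facts used. Section~3
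computes the associated primes of a $G$-primary module, and section~4
contains the main theorem. Section~5 is a supplement on which nothing
earlier depends. There we recover the absence of embedded primes for $G$ of
finite type.

\section{Preliminaries}

\para\label{ass.par}
Let $X$ be a noetherian scheme and $\cO=\cO_X$. All modules, submodules and
ideals on $X$ are coherent. We identify a point of $X$ with the {\em prime
ideal} $\fp\subset\cO$ defining its reduced closure, and write $\cF_\fp$ for
the stalk of $\cF$ there. Thus $\fp\in V(\cI)$ means $\cI\subset\fp$. The set
$\Ass\cF$ consists of those $\fp$ for which the maximal ideal of $\cO_\fp$
is associated to $\cF_\fp$. It is finite, and is empty only if $\cF=0$. If
$\cF$ embeds in $\cF_1\oplus\dots\oplus\cF_n$, then
$\Ass\cF\subset\bigcup_i\Ass\cF_i$. Also
\begin{equation}\label{ass.eq}
\sqrt{\ann\cF}=\bigcap_{\fp\in\Ass\cF}\fp,
\qquad
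\Ass(0:_\cF\cI)=\Ass\cF\cap V(\cI).
\end{equation}

A submodule $\fn\subset\cM$ is {\em primary} if $\Ass(\cM/\fn)$ has exactly
one element. Every submodule $\cN\subset\cM$ has a {\em minimal primary
decomposition}: an expression $\cN=\fn_1\cap\dots\cap\fn_r$ with
$\Ass(\cM/\fn_i)=\{\fp_i\}$, in which $\fp_1,\dots,\fp_r$ list
$\Ass(\cM/\cN)$ without repetition. See \cite[3.1, 3.2.6]{EGA}.

\para
The Fitting ideals $\Fitt_j\cF$ commute with arbitrary base change. For a
module presented by a matrix on $r\geq1$ generators, $\Fitt_{r-1}$ is
generated by the entries of the matrix \cite[\S20.2]{Eis}.

\para\label{G.par}
From now on $X$ is a scheme over $S$ with an action $a:G\times X\to X$ of an
$S$-group scheme $G$. We assume only that the projection
$p_2:G\times X\to X$ is flat. The involution $\theta(g,x)=(g^{-1},gx)$
interchanges $p_2$ and $a$, so $a$ is flat too.

By a {\em $G$-module} we mean a coherent $\cO$-module $\cM$ with a
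$G$-linearization $\Phi:a^*\cM\cong p_2^*\cM$. A submodule $\cN$ is a {\em
$G$-submodule} if $\Phi(a^*\cN)=p_2^*\cN$; then $\cN$ and $\cM/\cN$ are
$G$-modules. A {\em $G$-ideal} is a $G$-submodule of $\cO$.

Any construction that commutes with flat pullback respects these notions.
So sums and finite intersections of $G$-submodules are $G$-submodules. For a
$G$-ideal $\cI$ and a $G$-module $\cM$, both $\cI\cM$ and $0:_\cM\cI$ are
$G$-submodules, and $\ann\cM$ and $\Fitt_j\cM$ are $G$-ideals.

\para
By the ascending chain condition, a submodule $\fn$ of a $G$-module contains
a largest $G$-submodule $\fn^*$. Thus
\begin{equation}\label{star.eq}
\cL\subset\fn\iff\cL\subset\fn^*\qquad\text{for every $G$-submodule $\cL$.}
\end{equation}
It follows that $*$ commutes with finite intersections.

An ideal is {\em $G$-prime} if it equals $\fp^*$ for a prime ideal $\fp$.
For a $G$-ideal $\cJ$, the {\em $G$-radical} $\grad\cJ$ is the largest
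$G$-ideal contained in all $G$-prime ideals that contain $\cJ$. By
\eqref{star.eq} it equals $(\sqrt\cJ)^*$. Clearly $\grad\cP=\cP$ if $\cP$ is
$G$-prime.

\section{$G$-primary modules}

\begin{definition}[{\cite[5.4]{HM}}]
A $G$-submodule $\cQ\subsetneq\cM$ is {\em $G$-primary} if, for $G$-ideals
$\cI$ and $G$-submodules $\cL\not\subset\cQ$, the inclusion
$\cI\cL\subset\cQ$ forces $\cI\subset\grad{\cQ:\cM}$. It is then called {\em
$\cP$-$G$-primary}, where $\cP=\grad{\cQ:\cM}$.
\end{definition}

This is a condition on $\cF=\cM/\cQ$, and we use the same words for $\cF$.
It says that $\cF\neq0$ and that every $G$-ideal $\cI$ with
$0:_\cF\cI\neq0$ lies in $\grad{\ann\cF}$.

\begin{lemma}\label{criterion.lem}
A $G$-module $\cF$ is $\cP$-$G$-primary if and only if
\[
\{\fp^*\mid\fp\in\Ass\cF\}=\{\cP\}.
\]
In particular, $\cP$ is then $G$-prime, and a nonzero $G$-submodule of a
finite direct sum of $\cP$-$G$-primary modules is $\cP$-$G$-primary.
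\end{lemma}

\begin{proof}
We may assume $\cF\neq0$. By \eqref{ass.eq} and \eqref{star.eq}, a $G$-ideal
$\cI$ satisfies $0:_\cF\cI\neq0$ exactly when $\cI\subset\fp^*$ for some
$\fp\in\Ass\cF$. Moreover $\grad{\ann\cF}=\bigcap_{\fq\in\Ass\cF}\fq^*$. So
$\cF$ is $G$-primary if and only if $\fp^*\subset\fq^*$ for all
$\fp,\fq\in\Ass\cF$. This means that all the $\fp^*$ coincide, and their
common value is $\grad{\ann\cF}$.
\end{proof}

\begin{lemma}[{cf.\ \cite[5.8]{HM}}]\label{star.lem}
If $\fn$ is a primary submodule of a $G$-module $\cM$, then $\fn^*$ is
$G$-primary. In particular, $\cO/\cP$ is $\cP$-$G$-primary for every
$G$-prime ideal $\cP$.
\end{lemma}

\begin{proof}
Clearly $\fn^*\neq\cM$. Let $\cI$ be a $G$-ideal and
$\cL\not\subset\fn^*$ a $G$-submodule with $\cI\cL\subset\fn^*$. Then
$\cL\not\subset\fn$. As $\fn$ is primary, $\cI^k\cM\subset\fn$ for some $k$.
By \eqref{star.eq}, $\cI^k\cM\subset\fn^*$, and hence
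$\cI\subset\grad{\fn^*:\cM}$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Corollary~1.3]{Sk}}]\label{free.lem}
Let $\fp$ be a prime ideal and $\cK$ a $G$-module killed by $\fp^*$. Then
$\cK_\fp$ is free over $(\cO/\fp^*)_\fp$.
\end{lemma}

\begin{proof}
Assume $\cK_\fp\neq0$, and choose a presentation
\[
\cO_\fp^m\xrightarrow{\ \varphi\ }\cO_\fp^r\longrightarrow\cK_\fp
\longrightarrow0
\]
with $r$ minimal. The entries of $\varphi$ lie in the maximal ideal and
generate $(\Fitt_{r-1}\cK)_\fp$. So the $G$-ideal $\Fitt_{r-1}\cK$ lies in
$\fp$, and therefore in $\fp^*$. Thus $\varphi$ is zero modulo $\fp^*$, and
$\cK_\fp=(\cK/\fp^*\cK)_\fp\cong(\cO/\fp^*)_\fp^r$.
\end{proof}

\begin{proposition}\label{ass.prop}
If $\cF$ is $\cP$-$G$-primary, then $\Ass\cF=\Ass(\cO/\cP)$.
\end{proposition}

\begin{proof}
Set $\cK=0:_\cF\cP$. By Lemma~\ref{criterion.lem} and \eqref{ass.eq},
$\Ass\cK=\Ass\cF$. Pick $\fq$ in this set. The $G$-ideal $\ann\cK$ lies in
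$\fq$, so it lies in $\fq^*=\cP$.

Now let $\fp$ belong to $\Ass\cK$ or to $\Ass(\cO/\cP)$. In either case
$\fp^*=\cP$, by Lemmas~\ref{criterion.lem} and~\ref{star.lem}. Since
$\ann\cK\subset\cP\subset\fp$, the stalk $\cK_\fp$ is nonzero. By
Lemma~\ref{free.lem} it is isomorphic to $(\cO/\cP)_\fp^r$ with $r\geq1$.
Hence $\fp$ belongs to both sets.
\end{proof}

\section{$G$-primary decomposition}

\para
Let $\cN$ be a $G$-submodule of a $G$-module $\cM$. A {\em $G$-primary
decomposition} of $\cN$ is an expression
\begin{equation}\label{dec.eq}
\cN=\cM_1\cap\dots\cap\cM_s
\end{equation}
in which each $\cM_l$ is $\cP_l$-$G$-primary in $\cM$ for some $\cP_l$. It is
{\em minimal} if no term can be omitted and the $\cP_l$ are distinct. For
$\cN=\cM$ we take $s=0$.

\begin{theorem}\label{main.thm}
Every $G$-submodule $\cN\subset\cM$ has a minimal $G$-primary decomposition.
For any such decomposition \eqref{dec.eq}, the following hold.
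\begin{description}
\item[(i)] $\displaystyle\Ass(\cM/\cN)=\coprod_{l=1}^s\Ass(\cM/\cM_l)
=\coprod_{l=1}^s\Ass(\cO/\cP_l)$.
\item[(ii)] $\{\cP_1,\dots,\cP_s\}=\{\fp^*\mid\fp\in\Ass(\cM/\cN)\}$. So
this set depends only on $\cM/\cN$.
\item[(iii)] If $\cM_l=\fm_{l,1}\cap\dots\cap\fm_{l,r_l}$ is a minimal
primary decomposition for each $l$, then $\cN=\bigcap_{l,j}\fm_{l,j}$ is a
minimal primary decomposition.
\end{description}
\end{theorem}

\begin{proof}
Take a primary decomposition $\cN=\bigcap_i\fn_i$. Then
$\cN=\cN^*=\bigcap_i\fn_i^*$ is a $G$-primary decomposition by
Lemma~\ref{star.lem}. A $G$-primary decomposition with the fewest terms is
minimal, because by Lemma~\ref{criterion.lem} the intersection of two
$\cP$-$G$-primary submodules is $\cP$-$G$-primary.

Now let \eqref{dec.eq} be any minimal $G$-primary decomposition. Since
$\cM/\cN$ embeds in $\bigoplus_l\cM/\cM_l$, we have
$\Ass(\cM/\cN)\subset\bigcup_l\Ass(\cM/\cM_l)$. Conversely, the $G$-submodule
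$\cL_l=(\bigcap_{k\neq l}\cM_k)/\cN$ of $\cM/\cN$ is nonzero and embeds in
$\cM/\cM_l$. So it is $\cP_l$-$G$-primary, and Proposition~\ref{ass.prop}
gives
\[
\Ass(\cM/\cM_l)=\Ass(\cO/\cP_l)=\Ass\cL_l\subset\Ass(\cM/\cN).
\]
By Lemma~\ref{criterion.lem}, the set $\Ass(\cM/\cM_l)$ is nonempty and its
elements satisfy $\fp^*=\cP_l$. These sets are therefore disjoint, which
proves (i) and (ii). By (i), the primes belonging to the $\fm_{l,j}$ list
$\Ass(\cM/\cN)$ without repetition. This is (iii).
\end{proof}

The remaining uniqueness statements \cite[5.15, 5.17]{HM} follow quickly.

\begin{corollary}
Let \eqref{dec.eq} be minimal.
\begin{description}
\item[(i)] The $\cP_l$ are exactly the $G$-prime ideals of the form
$\cN:\cL$, with $\cL$ a $G$-submodule of $\cM$.
\item[(ii)] Let $\Omega\subset\{\cP_1,\dots,\cP_s\}$ be such that
$\cP_k\subset\cP_l\in\Omega$ implies $\cP_k\in\Omega$. Then
$\bigcap_{\cP_l\in\Omega}\cM_l$ does not depend on the decomposition.
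\end{description}
\end{corollary}

\begin{proof}
Passing to $\cM/\cN$, we may assume $\cN=0$.

(i) If $\fp\in\Ass\cM$, then $\fp$ is associated to $\cL=0:_\cM\fp^*$. So
$\fp^*\subset\ann\cL\subset\fp$, and $\ann\cL=\fp^*$. Conversely, suppose
$\ann\cL=\fp^*$ for a $G$-submodule $\cL$ and a prime ideal $\fp$. By
\eqref{ass.eq}, $\fp^*\subset\fq\subset\fp$ for some
$\fq\in\Ass\cL\subset\Ass\cM$, and then $\fp^*=\fq^*$. Now apply
Theorem~\ref{main.thm}(ii).

(ii) Let $\cT$ be the intersection, and put
$\Sigma=\{\fp\in\Ass\cM\mid\fp^*\in\Omega\}$. Then
$\Ass(\cM/\cT)\subset\Sigma$ by the theorem. If $\fp\in\Sigma$ and
$\cP_k\notin\Omega$, then $\cP_k\not\subset\fp$, so $(\cM/\cM_k)_\fp=0$.
Hence $\cT_\fp=\cN_\fp=0$ for all $\fp\in\Sigma$. If $\cT'$ comes from another
decomposition, the image of $\cT$ in $\cM/\cT'$ thus has no associated
prime. So $\cT\subset\cT'$, and equality holds by symmetry.
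\end{proof}

\begin{remark}
The action entered only through the closure properties in (\ref{G.par}).
Hence the theorem holds, with the same proof, for any flat groupoid on $X$.
In that setting embedded primes do occur. For example, let $X$ be of finite
type over a field $k$ and have an embedded point. By faithfully flat
descent, the only ideals stable under the groupoid $X\times_kX$ are $0$ and
$\cO$. So $\cO$ is primary in the equivariant sense.
\end{remark}

\section{Group schemes of finite type}

Assume now that $p_2$ is also of finite type. Its fibers are then finite
type group schemes over fields, and such schemes are local complete
intersections \cite[VII$_{\mathrm B}$, 5.5.1]{SGA3}. Using $\theta$, we see
that the same holds for the fibers of $a$.

The next statement is the Matijevic--Roberts type theorem of \cite{HM}. The
construction is theirs, and we claim no simplification of it. We include it
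because it also rules out embedded primes.

\begin{theorem}[{\cite[7.2]{HM}}]\label{MR.thm}
Let $\fp$ be a prime ideal and $\fq$ a minimal prime of $\fp^*$. There are
flat local homomorphisms $\cO_\fp\to A\leftarrow\cO_\fq$, essentially of
finite type and with complete intersection fibers, such that
$\dim A=\dim\cO_\fp$ and
$A\otimes_{\cO_\fp}\cF_\fp\cong A\otimes_{\cO_\fq}\cF_\fq$ for every
$G$-linearized quasi-coherent $\cF$. If $p_2$ is smooth, both homomorphisms
are regular.
\end{theorem}

\begin{proof}
Let $Y=V(\fp)$, let $f:G\times Y\to X$ be the restriction of $a$, and let
$Z$ be its scheme theoretic image. As $f$ is quasi-compact, it is dominant
onto $Z$, and $Z$ commutes with flat base change \cite[Tags 01R8, 081I]{St}.
So $p_2^{-1}(Z)$ is the scheme theoretic image of $1_G\times f$. By
associativity $a\circ(1_G\times f)$ factors through $Z$, whence
$p_2^{-1}(Z)\subset a^{-1}(Z)$. Applying $\theta$ gives equality. Thus $Z$ is
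$G$-stable and contains $Y$. Since $f$ factors through $V(\fp^*)$, we get
$Z=V(\fp^*)$.

Consequently $\fq=a(z)$ for a generic point $z$ of a component of the
noetherian scheme $G\times Y$. By flatness $p_2(z)=\fp$, and $z$ is generic
in its fiber. Take $A=\cO_{G\times X,z}$, with the homomorphisms induced by
$p_2$ and $a$. The isomorphism of modules is $\Phi_z^{-1}$.
\end{proof}

\begin{corollary}[{cf.\ \cite[6.2, 6.11]{HM}}]
If $\fp$ is associated to a $G$-module $\cF$, then $\fp$ is a minimal prime
of $\fp^*$. In particular, a $G$-primary module has no embedded prime.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{MR.thm} to a minimal prime $\fq$ of $\fp^*$ with
$\fq\subset\fp$. Along a flat local homomorphism with Cohen--Macaulay closed
fiber, the dimension of the ring and the depth of a nonzero finite module
both increase by the dimension of that fiber \cite[15.1, 23.3]{Mat}. Hence
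\[
\dim\cO_\fp-\depth\cF_\fp=\dim\cO_\fq-\depth\cF_\fq.
\]
As $\depth\cF_\fp=0$, we get $\dim\cO_\fp\leq\dim\cO_\fq$, so $\fp=\fq$. The
last assertion follows from Lemma~\ref{criterion.lem}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA3} M. Demazure and A. Grothendieck,
{\em Sch\'emas en groupes I} (SGA~3), Lecture Notes in Math. {\bf 151},
Springer, 1970.

\bibitem{Eis} D. Eisenbud,
{\em Commutative Algebra with a View Toward Algebraic Geometry},
Springer, 1995.

\bibitem{EGA} A. Grothendieck,
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie,
{\em Publ. Math. IH\'ES} {\bf 24} (1965).

\bibitem{HM} M. Hashimoto and M. Miyazaki,
$G$-prime and $G$-primary $G$-ideals on $G$-schemes,
{\em Comm. Algebra} {\bf 41} (2013), 2254--2296.
Statement numbers refer to arXiv:0906.1441.

\bibitem{Kamoi} Y. Kamoi,
Noetherian rings graded by an abelian group,
{\em Tokyo J. Math.} {\bf 18} (1995), 31--48.

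\bibitem{Mat} H. Matsumura,
{\em Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{PK} M. Perling and S. D. Kumar,
Primary decomposition over rings graded by finitely generated Abelian groups,
{\em J. Algebra} {\bf 318} (2007), 553--561.

\bibitem{PT} M. Perling and G. Trautmann,
Equivariant primary decomposition and toric sheaves,
{\em Manuscripta Math.} {\bf 132} (2010), 103--143; arXiv:0802.0257.

\bibitem{RA} M. Refai and K. Al-Zoubi,
On graded primary ideals,
{\em Turkish J. Math.} {\bf 28} (2004), 217--229.

\bibitem{Sk} S. Skryabin,
Projectivity and freeness over comodule algebras,
{\em Trans. Amer. Math. Soc.} {\bf 359} (2007), 2597--2623;
arXiv:math/0610657.

\bibitem{St} The Stacks Project Authors, {\em The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
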